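\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\lw}{lw}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Seg}{\mathcal{S}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf Optimal Bounds for Path-width and Universality\\ in Countable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal bounds in two theorems of Huynh, Illingworth, Karol, Lehner, Liu, Pach and Wood on countable graphs. First, a graph with line-width at most $c$, at most $r$ disjoint rays, and at most $d$ vertices of infinite degree has path-width at most $c+r+d$. This is tight for all $c\geq1$ and $r,d\geq0$, and replaces a bound with leading term $6cr$. Second, for every $k\geq1$, the minimum line-width of a graph containing all graphs of line-width at most $k$ is exactly $\min\{\binom{k+1}{2},3k-2\}$. For $k\geq2$ it was known to lie between $k+1$ and $4k^2+6k$. Our lower bound already holds for graphs that contain all connected locally finite graphs of path-width $k$.
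\end{abstract}

\section{Introduction}

Path-width has two natural extensions from finite to infinite graphs\footnote{Graphs are simple and countable throughout. An \defn{embedding} is an injective homomorphism, and $U$ \defn{contains} $G$ if $G$ embeds in $U$. A \defn{ray} is a 1-way infinite path. We write $[n]:=\{1,\dots,n\}$.}. This paper determines (1) how far apart they can be, given the numbers of disjoint rays and of vertices of infinite degree, and (2) how much width a single graph needs in order to contain all graphs of a given width.

A \defn{line-decomposition} of a graph $G$ is a family $(B_t:t\in L)$ of subsets of $V(G)$, called \defn{bags}, indexed by a totally ordered set $L$, such that:
\begin{itemize}
\item for each vertex $v$, the set $\{t\in L:v\in B_t\}$ is a non-empty interval of $L$, and
\item each edge has both ends in some bag.
\end{itemize}
Its \defn{width} is $\sup_t|B_t|-1$, and it is a \defn{path-decomposition} if $L=\NN$. The \defn{line-width} $\lw(G)$ and the \defn{path-width} $\pw(G)$ are the least widths of decompositions of the respective kinds. The first parameter is determined by finite subgraphs, as shown by Chudnovsky, Nguyen, Scott and Seymour.

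\begin{thm}[{\cite[4.1]{CNSS}}]\label{compact}
A graph has line-width at most $c$ if and only if all its finite subgraphs have path-width at most $c$.
\end{thm}

\subsection{Characterisation}

Huynh, Illingworth, Karol, Lehner, Liu, Pach and Wood~\cite{HIKLLPW} showed that a graph of finite line-width has finite path-width unless it has infinitely many disjoint rays or infinitely many vertices of infinite degree. Their quantitative result \cite[Theorem~1]{HIKLLPW} gives $\pw(G)\leq 2c+(3r+1)(2c+1)+d$ under the hypotheses below. We show that the three parameters simply add.

\begin{thm}\label{additive}
Let $c,r,d\geq0$ be integers, and let $G$ be a graph such that:
\begin{itemize}
\item all finite subgraphs of $G$ have path-width at most $c$,
\item $G$ has no $r+1$ pairwise disjoint rays, and
\item $G$ has at most $d$ vertices of infinite degree.
\end{itemize}
Then $\pw(G)\leq c+r+d$. For all $c\geq1$ and $r,d\geq0$, some such graph attains equality.
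\end{thm}

Theorem~\ref{additive} is proved in Section~\ref{sec:pw}. When $c,r,d$ are as small as possible, $\pw(G)\geq\max\{c,r+d\}$ (see \cite[Lemma~10]{HIKLLPW}). So $c+r+d$ determines the path-width of every graph to within a factor of 2.

\subsection{Universality}

A graph is \defn{universal} for a class if it contains every member of the class; it need not be a member itself. Let $\LL_k$ denote the class of graphs of line-width at most $k$. The graphs of tree-width at most $k$ have a universal graph of tree-width $k$ (see~\cite{HMSTW}), but line-width behaves differently. Huynh et al.~\cite[Theorems~5 and~6]{HIKLLPW} constructed a universal graph for $\LL_k$ of line-width at most $4k^2+6k$, and proved that line-width at least $k+1$ is needed when $k\geq2$. Their work builds on that of Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{BEGHRW} on finite universal graphs of polynomial size, where the upper bound is also quadratic.

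We close this gap for every $k\geq 1$. Define
\[
u(k):=\min\Big\{\tbinom{k+1}{2},\,3k-2\Big\}.
\]
Thus $u(1)=1$, $u(2)=3$, $u(3)=6$, and $u(k)=3k-2$ for $k\geq4$.

\begin{thm}\label{upper}
For every $k\geq1$, some graph of line-width at most $u(k)$ is universal for $\LL_k$.
\end{thm}

\begin{thm}\label{lower}
For every $k\geq1$, a graph that contains all connected locally finite graphs of path-width $k$ has line-width at least $u(k)$.
\end{thm}

So $u(k)$ is the exact answer for every class between these two, including the graphs of path-width at most $k$. Theorems~\ref{upper} and~\ref{lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Apart from Theorem~\ref{compact}, the proofs rely only on classical results, such as those of K\H{o}nig, Menger and Ramsey. Ideas adapted from earlier work are credited where they are used.

\section{Line-width and Interval Models}

This section replaces line-decompositions by systems of real intervals. A \defn{model} is a graph $G$ together with non-empty open intervals $I_v=(a_v,b_v)$ for $v\in V(G)$, all lying in a bounded subset of $\RR$, such that:
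\begin{itemize}
\item distinct vertices are adjacent exactly when their intervals meet, and
\item the endpoints are pairwise distinct, and each is isolated in the set of all endpoints.
\end{itemize}
The \defn{bag} at $x\in\RR$ is $B_x:=\{v:x\in I_v\}$. The bags form a line-decomposition, whose width is the \defn{width} of the model. All our models have finite width. By the Helly property of intervals, every clique lies in a bag. In a model of width at most $k$,
\begin{equation}\label{endbag}
|B_{a_v}|\leq k\quad\text{and}\quad|B_{b_v}|\leq k\qquad\text{for every vertex }v,
\end{equation}
since adding $v$ to either bag gives a larger clique. Induced subgraphs and reflections of models are models. The \defn{link} $G_D$ of a clique $D$ is the submodel induced by the vertices outside $D$ that are adjacent to all of $D$. If $G$ has width $w$, then $G_D$ has width at most $w-|D|$.

\begin{lem}\label{model}
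Every graph of line-width at most $k$ is a spanning subgraph of a model of width at most $k$.
\end{lem}

\begin{proof}
A countable totally ordered set $\{t_1,t_2,\dots\}$ can be represented by disjoint open subintervals $O_t$ of $(0,1)$ in the same order: let $O_{t_i}$ have length $2^{-i}$ and left endpoint $\sum_{t_m<t_i}2^{-m}$.

Take a line-decomposition of width at most $k$. Keeping one bag for each vertex and each edge makes its index set countable. Let $I_v$ be the convex hull of the intervals $O_t$ with $v\in B_t$. Two of these intervals meet exactly when their vertices share a bag. By the Helly property in the index set, their intersection graph has no clique of size $k+2$.

Now order the endpoints by position, breaking ties so that right endpoints precede left endpoints. Represent this order by disjoint open intervals as above, and move each endpoint to the midpoint of its interval. This preserves the truth of each inequality $a_u<b_v$, and so preserves the intersection graph.
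\end{proof}

A \defn{germ} is a symbol $x^-$ or $x^+$, where $x\in\RR$ is its \defn{base}. A statement holds \defn{near} $x^-$ if it holds throughout $(x-\varepsilon,x)$ for some $\varepsilon>0$. A sequence of points or intervals \defn{converges} to $x^-$ if, for each $\varepsilon>0$, it eventually lies in $(x-\varepsilon,x)$. Let $D_{x^-}:=\{v:a_v<x\leq b_v\}$. The definitions for $x^+$ are symmetric.

Let $\xi$ be a germ with base $x$. Near $\xi$, a vertex of $D_\xi$ lies in every bag and any other given vertex lies in none. So $D_\xi$ is a finite clique, and for every fixed $p\in\RR$,
\begin{equation}\label{germ}
B_x\subseteq D_\xi\subseteq B_q\quad\text{and}\quad B_p\cap B_q\subseteq D_\xi\qquad\text{for all $q$ near }\xi.
\end{equation}

\begin{lem}\label{converge}
The intervals of every ray in a model converge to a germ.
\end{lem}

\begin{proof}
For each point $q$, some tail of the ray avoids $B_q$, and so lies entirely on one side of $q$. Let $x$ be the supremum of the points that have a tail on their right. The ray converges to $x^-$ or $x^+$, according to the side of $x$ on which it has a tail.
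\end{proof}

\section{Finite Path-width: Proof of Theorem~\ref{additive}}\label{sec:pw}

For $X\subseteq V(G)$, let $\partial X$ be the set of vertices of $X$ with a neighbour outside $X$. Suppose that $v_1,v_2,\dots$ enumerates $V(G)$ and that $|\partial X|\leq w$ for each finite initial segment $X$. Then the bags $\partial\{v_1,\dots,v_{i-1}\}\cup\{v_i\}$ show that $\pw(G)\leq w$. This is the familiar connection between path-width and vertex separation~\cite{Kinnersley}. We build such an enumeration in stages, using the following standard consequence of Menger's Theorem.

\begin{lem}\label{exhaust}
In a locally finite graph $G$ with no $r+1$ disjoint rays, every finite set $X$ of vertices lies in a finite set $A$ with $|\partial A|\leq r$.
\end{lem}

\begin{proof}
By K\H{o}nig's Lemma, for some $n\geq1$ there are no $r+1$ disjoint paths of length $n$ starting in $X$. By Menger's Theorem, a set $S$ of at most $r$ vertices separates $X$ from the vertices at distance $n$ from $X$. Let $A$ consist of $S$ and the vertices reachable from $X\setminus S$ in $G-S$. Then $A$ is finite and $\partial A\subseteq S$.
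\end{proof}

\begin{proof}[Proof of Theorem~\ref{additive}]
The vertices of infinite degree can be deleted and afterwards added to every bag. So for the upper bound we may assume that $G$ is locally finite and $d=0$. We may also assume that $G$ is infinite and has $r$ disjoint rays $R_1,\dots,R_r$. By Theorem~\ref{compact} and Lemma~\ref{model}, $G$ is a spanning subgraph of a model of width at most $c$. In this proof, adjacency always refers to $G$.

Call $R_i$ \defn{rising} if it converges to a germ $x_i^-$, and \defn{falling} if it converges to a germ $x_i^+$. Two rays converging to different germs have tails on opposite sides of some point. The union of finitely many bags therefore gives a finite set $Z$ such that no component of $G-Z$ contains tails of both a rising and a falling $R_i$. Let $V^+$ be the union of the components containing a tail of a rising $R_i$, and let $V^-$ be the union of the other components. Passing to tails, assume that each rising $R_i$ lies in $V^+$ and has all its endpoints less than $x_i$, and symmetrically for falling rays.

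If a finite set $A$ meets every $R_i$ and $|\partial A|\leq r$, then $\partial A=\{s_1(A),\dots,s_r(A)\}$, where $s_i(A)$ is the last vertex of $R_i$ in $A$. Use Lemma~\ref{exhaust} to choose such sets $A_1\subseteq A_2\subseteq\cdots$ with union $V(G)$ and $Z\subseteq A_1$, so that:
\begin{itemize}
\item $A_{n+1}$ contains all neighbours of $A_n$, and
\item the interval of $s_i(A_{n+1})$ lies entirely to the right of that of $s_i(A_n)$ if $R_i$ is rising, and entirely to its left if $R_i$ is falling.
\end{itemize}
The second condition holds once $A_{n+1}$ contains a long enough initial part of each $R_i$.

First list $A_1$ by increasing left endpoint. Then, for $n=1,2,\dots$, list $W_n^+:=(A_{n+1}\setminus A_n)\cap V^+$ by increasing left endpoint, followed by $W_n^-:=(A_{n+1}\setminus A_n)\cap V^-$ by decreasing right endpoint. Let $X$ be the set of vertices listed before a vertex $v$. We show that $|\partial X|\leq c+r$.

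\textbf{Case 1.} $v\in A_1$: Each $y\in\partial X\setminus\partial A_1$ has a neighbour $y'\in A_1\setminus X$. Then $a_y<a_v\leq a_{y'}<b_y$, so $y\in B_{a_v}$. By \eqref{endbag}, $|\partial X|\leq c+r$.

\textbf{Case 2.} $v\in W_n^+$: Each $y\in\partial X\setminus(\partial A_n\cup\partial A_{n+1})$ lies in $W_n^+$ and has a neighbour in $W_n^+\setminus X$. As in Case~1, there are at most $c$ such vertices. It remains to show that $s_i(A_n)$ and $s_i(A_{n+1})$ are not both in $\partial X$. Suppose that $s_i(A_{n+1})\in X$, so $R_i$ is rising. Every neighbour of $s_i(A_n)$ outside $A_n$ lies in $W_n^+$, and has a smaller left endpoint than $s_i(A_{n+1})$. It is therefore in $X$. So $s_i(A_n)\notin\partial X$.

\textbf{Case 3.} $v\in W_n^-$: Symmetrically, $\partial X\setminus(\partial A_n\cup\partial A_{n+1})\subseteq B_{b_v}$, and for a falling $R_i$ at most one of $s_i(A_n),s_i(A_{n+1})$ is in $\partial X$. For a rising $R_i$, all neighbours of $s_i(A_n)$ lie in $A_n\cup W_n^+\subseteq X$. Again $|\partial X|\leq c+r$.

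This proves the upper bound. For tightness, take the disjoint union of $r$ rays, $d$ infinite stars, and infinitely many copies of $K_{c+1}$. This graph satisfies the hypotheses when $c\geq1$. In a path-decomposition with finite bags, all but finitely many bags meet each of the $r+d$ infinite components. One of these bags also contains one of the copies of $K_{c+1}$, so the width is at least $c+r+d$.
\end{proof}

\section{Universal Construction: Proof of Theorem~\ref{upper}}\label{sec:upper}

This section gives two constructions, one for each term in $u(k)$. As in \cite{BEGHRW,HIKLLPW}, both place previously constructed graphs between consecutive members of a chain of separators. For a model $G$ and points $p\leq q$, let $G[p,q]$ be the submodel induced by the vertices whose intervals meet $[p,q]$. If $p\leq s\leq q$, then $G[p,q]$ is the union of $G[p,s]$ and $G[s,q]$, whose common vertex set is $B_s$.

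The first lemma lets consecutive separators share a vertex. We order the vertices of a bag by increasing right endpoint.

\begin{lem}\label{relay}
Let $G$ be a model of width at most $k$, where $k\geq2$. Let $v$ be the last vertex of $B_s$, and suppose that $|B_s|=|B_{b_v}|=k$. Then for some $s'\in(s,b_v)$, we have $|B_{s'}|=k$ and $B_s\cap B_{s'}=\{v\}$, and $v$ is the first vertex of $B_{s'}$.
\end{lem}

\begin{proof}
The bags $B_s$ and $B_{b_v}$ are disjoint. Let $y\in B_{b_v}$ have the largest left endpoint, and let $s':=a_y$. Since $k\geq2$, we have $s'>s$. Now $B_{s'}$ contains $(B_{b_v}\setminus\{y\})\cup\{v\}$, and equality holds by \eqref{endbag}.
\end{proof}

A \defn{relay} is a bounded sequence $s_1<s_2<\cdots$ in which each $s_{i+1}$ arises from $s_i$ in this way. Write $B_{s_i}\cap B_{s_{i+1}}=\{v_i\}$. Since $v_i\neq v_{i+1}$, no vertex lies in three of these bags, so the bag at $\lim s_i$ is empty. All relays have the same intersection pattern. To be precise, let $X_i=\{x_{i,1},\dots,x_{i,k}\}$ for $i\geq1$, where $x_{i,k}=x_{i+1,1}$ and there are no other coincidences. Then mapping each $B_{s_i}$ to $X_i$ in order gives a bijection from $\bigcup_iB_{s_i}$ to $\bigcup_iX_i$. Call $(X_i)$ the \defn{relay pattern}.

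\begin{prop}\label{quadratic}
For each $k\geq1$ there is a graph $W_k$, with a list of $k$ vertices called roots, such that:
\begin{enumerate}[(i)]
\item $W_k$ has a line-decomposition of width at most $\binom{k+1}{2}$ with a first bag containing the roots;
\item if $G$ is a model of width at most $k$, $|B_s|=k$, and all intervals meet $[s,\infty)$, then $G$ embeds in $W_k$ with $B_s$ mapped in order to the roots;
\item $W_k$ is universal for $\LL_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$, and first construct a graph $W_k^-$ that satisfies (i), and satisfies (ii) for connected $G$.

Let $W_1^-$ be a ray, rooted at its first vertex, with infinitely many leaves attached to each vertex. Then (i) is clear. For (ii), let $B_s=\{v_1\}$, and let $B_{b_{v_i}}=\{v_{i+1}\}$ for as long as this bag is non-empty. This gives an induced path $v_1v_2\cdots$. Every other interval lies inside some $I_{v_i}$, and its vertex is a leaf because $G$ has no triangle.

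For $k\geq2$, start with the relay pattern. For each $i$, add a copy $W^i$ of $W_{k-1}$ with roots $x_{i,1},\dots,x_{i,k-1}$ and all other vertices new. Make $X_{i+1}$ a clique, and join it completely to $W^i$. To verify (i), add $X_{i+1}$ to every bag of the decomposition of $W^i$ and concatenate. The width is at most $\binom k2+k=\binom{k+1}2$.

For (ii), construct a relay from $s_1:=s$. Whenever Lemma~\ref{relay} does not apply at $s_i$ because $|B_{b_v}|<k$, \defn{pad} the model by adding $k-|B_{b_v}|$ short intervals around the isolated endpoint $b_v$. This keeps the width at most $k$. Choose the new intervals to the right of $s_i$ and within a fixed bounded open set. Each $[s_i,s_{i+1}]$ meets finitely many of them, so $G_i:=G[s_i,s_{i+1}]-B_{s_{i+1}}$ is a model. It lies in the link of $v_i$, and so has width at most $k-1$. By induction, $G_i$ embeds in $W^i$ with $B_{s_i}\setminus\{v_i\}$ mapped in order to the roots. Since $G$ is connected and the bag at $\lim s_i$ is empty, the graphs $G[s_i,s_{i+1}]$ cover $G$. These embeddings therefore combine to embed $G$ in $W_k^-$.

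Finally, let $k\geq1$. Every connected model of width at most $k$ has a bag of size $k$ after padding. By applying the above on both sides of this bag, the model embeds in two copies of $W_k^-$ glued along some bijection of their roots. Each of these $k!$ glued graphs has line-width at most $\binom{k+1}2$. Let $W_k$ be the disjoint union of $W_k^-$ and infinitely many copies of each glued graph. Then (i)--(iii) hold.
\end{proof}

For the linear bound, we allow countably many host graphs in place of one. Any finite amount of information about the graph being embedded can then be absorbed into the choice of host. We use two terminal sets and cut along separators of minimum size, as Nguyen, Scott and Seymour~\cite{NSS} did in their work on well-ordered decompositions.

A \defn{frame} is a triple $(G,S,T)$, where $S,T$ are finite subsets of $V(G)$. It has \defn{width at most $w$} if $G$ has a line-decomposition of width at most $w$ with a first bag containing $S$ and a last bag containing $T$. An embedding of $(G,S,T)$ in $(G',S',T')$ must map $S$ onto $S'$ and $T$ onto $T'$. A \defn{concatenation} of frames $(G_1,S_1,T_1)$ and $(G_2,S_2,T_2)$ identifies $T_1$ with $S_2$ by a bijection, and has terminal sets $S_1,T_2$.

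A class of frames is \defn{$w$-coverable} if there is a countable set of frames of width at most $w$, called \defn{hosts}, such that each member of the class embeds in a host. We use four observations.
\begin{enumerate}[(C1)]
\item Being $w$-coverable is preserved by countable unions and by exchanging $S$ and $T$.
\item The finite concatenations of members of a $w$-coverable class form a $w$-coverable class. Indeed, there are countably many finite concatenations of hosts.
\item If each member of a class is put into a fixed $w$-coverable class by deleting at most $j$ vertices, then the class is $(w+j)$-coverable. Indeed, add up to $j$ dominating vertices to each host, and assign them to the terminal sets in all possible ways.
\item For each $w$-coverable class, one graph of line-width at most $w$ contains all countable disjoint unions of its underlying graphs. Indeed, take infinitely many disjoint copies of each host.
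\end{enumerate}
Regard $G[p,q]$ as a frame with terminal sets $B_p,B_q$, and call it a \defn{segment}. Let $\Seg_k$ be the class of segments of models of width at most $k$. Let $\Seg_{k,j}$ consist of those for which $|B_x|\geq j$ for all $x\in[p,q]$.

\begin{lem}\label{thick}
Let $1\leq j\leq k$. If $\Seg_{k-j}$ is $w$-coverable, then $\Seg_{k,j}$ is $(w+j)$-coverable.
\end{lem}

\begin{proof}
Let $G[p,q]\in\Seg_{k,j}$. The open intervals $\bigcap_{v\in Y}I_v$ with $|Y|=j$ cover $[p,q]$. By compactness, $[p,q]$ can be divided into finitely many closed intervals, each inside one of them. Deleting the corresponding set $Y$ from each resulting segment leaves a segment of $G_Y$, which is in $\Seg_{k-j}$. Apply (C3) and (C2).
\end{proof}

\begin{prop}\label{linear}
Let $f(0):=0$ and $f(k):=3k-2$ for $k\geq1$. Then $\Seg_k$ is $f(k)$-coverable.
\end{prop}

\begin{proof}
We use induction on $k$. The members of $\Seg_0$ are edgeless and have countably many isomorphism types, so they serve as their own hosts. Let $k\geq1$. By Lemma~\ref{thick}, $\Seg_{k,1}$ is $f(k)$-coverable, since $f(k-1)+1\leq f(k)$.

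Call $G[p,x]\in\Seg_k$ \defn{final} if $p<x$ and $x$ is the only point of $[p,x]$ with an empty bag. We first show that the final segments are $f(k)$-coverable. For each $s_1\in(p,x)$ we have $G[p,s_1]\in\Seg_{k,1}$. By (C1) and (C2), it suffices to cover $G[s_1,x]$ for one such $s_1$.

If some $v\in D_{x^-}$ exists, choose $s_1\in I_v$. Then $G[s_1,x]-v\in\Seg_{k-1}$, and (C3) applies. So assume that $D_{x^-}=\emptyset$. Then $b_v<x$ for every vertex $v$ of the segment. By \eqref{endbag}, the integer $j:=\liminf_{s\uparrow x}|B_s|$ lies in $[k]$. Choose $s_1$ with $|B_{s_1}|=j$ and $|B_s|\geq j$ for all $s\in[s_1,x)$.

If $k=1$, use Proposition~\ref{quadratic}(ii). Otherwise we use the following host, built from finite sets $X_1,X_2,\dots$ and a graph $W$. For each $i$, make $X_i\cup X_{i+1}$ a clique and join it completely to a new copy of $W$. The terminal sets are $X_1$ and $\emptyset$. If the $X_i$ are disjoint or form the relay pattern, then this host has width at most $\lw(W)+\max_i|X_i\cup X_{i+1}|$.

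\textbf{Case 1.} $j<k$: By \eqref{germ}, there are points $s_1<s_2<\cdots$ tending to $x$ whose bags are disjoint and have size $j$. Each $G[s_i,s_{i+1}]$ lies in $\Seg_{k,j}$. By Lemma~\ref{thick} and (C4), a fixed graph $W$ of line-width at most $f(k-j)+j$ contains all members of $\Seg_{k,j}$. Take disjoint $j$-sets $X_i$. Map $B_{s_i}$ to $X_i$, and map the vertices lying between $s_i$ and $s_{i+1}$ into the $i$-th copy of $W$. The host has width at most $f(k-j)+3j=f(k)$.

\textbf{Case 2.} $j=k\geq2$: By \eqref{endbag} and Lemma~\ref{relay}, there is a relay starting at $s_1$ within $[s_1,x)$. Its limit has an empty bag, and so equals $x$. Each $G[s_i,s_{i+1}]-v_i$ lies in $\Seg_{k-1,k-1}$. By Lemma~\ref{thick} and (C4), a fixed graph $W$ of line-width at most $k-1$ contains all members of this class. Use the relay pattern and embed as in Case~1. The host has width at most $(k-1)+(2k-1)=f(k)$.

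So the final segments are $f(k)$-coverable. Now consider a segment with both terminal sets empty. Each of its components is a concatenation of a reflected final segment and a final segment. By (C4), one host of width at most $f(k)$ covers all such segments. Finally, a member of $\Seg_k\setminus\Seg_{k,1}$ has a first and a last point with an empty bag, since these points form a closed set. Cutting there gives at most three segments of the types already covered. The result follows from (C1) and (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Every model is a segment of itself. So Lemma~\ref{model}, Proposition~\ref{linear} and (C4) give a universal graph for $\LL_k$ of line-width at most $3k-2$. Proposition~\ref{quadratic} gives one of line-width at most $\binom{k+1}2$.
\end{proof}

\section{Universal Lower Bound: Proof of Theorem~\ref{lower}}\label{sec:lower}

Let $e(j):=\min\{\binom{j+1}2,2j\}$, and note that
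\begin{equation}\label{recursion}
u(k)=k+e(k-1)\geq e(k)\qquad\text{for }k\geq2.
\end{equation}
We encode graphs of path-width $k$ by words over $[k]$. Lemma~\ref{crawl} shows that if arbitrarily long parts of a suitable word over $[k-1]$ can be squeezed between two fixed points of a narrow model, then such parts also start from a fixed bag in the link of a clique of size at least $k$. Lemmas~\ref{rich} and~\ref{escape} produce a word for which this is impossible when the links have width less than $e(k-1)$. A diagonal argument completes the proof.

\subsection{Strips}

A \defn{$j$-word} is a finite or infinite sequence $\sigma=\sigma_1\sigma_2\cdots$ over $[j]$. A \defn{piece} of $\sigma$ is a finite sequence of consecutive letters of $\sigma$, read forwards or backwards. A \defn{$j$-strip spelling $\sigma$} in a graph is a sequence $S_0,S_1,\dots$ of $j$-sets of vertices, called \defn{states}, with a colouring of their union by $[j]$, such that:
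\begin{itemize}
\item each state has one vertex of each colour,
\item $S_t$ arises from $S_{t-1}$ by replacing its vertex of colour $\sigma_t$ by a vertex in no earlier state, and
\item each \defn{step} $K_t:=S_{t-1}\cup S_t$ is a clique.
\end{itemize}
Its \defn{length} is the length of $\sigma$, and it \defn{starts in} any set containing $S_0$. The states containing a given vertex are consecutive. Consecutive states form a \defn{substrip}, and a finite strip can be reversed. For $j\geq2$, deleting the vertices of colour $j$ and dropping repeated states gives a $(j-1)$-strip. It spells the \defn{reduced word}, in which the letter $j$ is deleted.

The union of the steps of a strip is a graph $G(\sigma)$ that depends only on $\sigma$ and $j$. These are essentially the simple $j$-paths of~\cite{BEGHRW}, which are also used in~\cite{HIKLLPW}. If each letter occurs infinitely often, then $G(\sigma)$ is connected and locally finite, and has path-width $j$. The new vertices of such a strip form a ray. So in a model its states converge to a germ, by Lemma~\ref{converge}.

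A $j$-word is \defn{$\Delta$-bounded} if any $\Delta-1$ consecutive letters include all of $[j]$, and \defn{bounded} if this holds for some $\Delta$. In a strip spelling a $\Delta$-bounded word, each vertex lies in at most $\Delta$ states and at most $\Delta$ steps.

Now consider strips in a model, and write $I(S):=\bigcap_{v\in S}I_v$. Since $I(S_{t-1})\cap I(S_t)=I(K_t)\neq\emptyset$, the set $\bigcup_tI(S_t)$ is an open interval, called the \defn{range} of the strip. For $p<q$, a \defn{crossing} of $[p,q]$ is a strip $S_0,\dots,S_m$ with
\[
p\in I(S_0),\qquad q\in I(S_m),\qquad I(S_t)\subseteq(p,q)\ \text{ for }0<t<m.
\]
If the range of a strip contains $[p,q]$, then a shortest substrip with this property is a crossing of $[p,q]$, possibly after reversal.

Let $\sigma$ be an infinite $j$-word. A clique $Z$ of a graph \defn{$n$-launches} $\sigma$ if some $j$-strip of length $n$ starts in $Z$ and spells a piece of $\sigma$. It \defn{launches} $\sigma$ if this holds for all $n$. In a model $U$, we say that:
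\begin{itemize}
\item $\sigma$ \defn{enters} a germ $\xi$ if, for all $q$ near $\xi$, the clique $B_q\setminus D_\xi$ launches $\sigma$ in the link $U_{D_\xi}$;
\item $\sigma$ \defn{fills} a closed interval $J$ if $J$ has crossings by $(j+1)$-strips whose reduced words are arbitrarily long pieces of $\sigma$.
\end{itemize}

\begin{lem}\label{crawl}
Let $U$ be a model of width at most $3k-3$, where $k\geq2$, and let $J=[p,p']$. There is a finite set $\Xi$ of germs, each with $|D_\xi|\geq k$, such that every bounded $(k-1)$-word that fills $J$ enters a germ in $\Xi$.
\end{lem}

\begin{proof}
\setcounter{claim}{0}
Write $S^\circ$ for a state or step $S$ with colour $k$ deleted. Consider a crossing of $J$ by a $k$-strip of length at least 2, an index $t$ whose letter is not $k$, and a point $y\in I(K_t)$. Call $C:=K_t^\circ$ a \defn{core at $y$}. Then $|C|=k$ and $p<y<p'$.

Let $\Xi$ be the set of germs $\xi$ for which there are pairwise disjoint cores $C_1,C_2,\dots$ at points $y_1,y_2,\dots$ converging to $\xi$. The base $x$ of such a germ lies in $J$, so $B_x$ contains a state of a crossing. For large $n$, the bag $B_{y_n}$ contains the disjoint sets $C_n$ and $D_\xi$. Hence
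\begin{equation}\label{heavy}
k\leq|B_x|\leq|D_\xi|\leq2k-2.
\end{equation}
All these notions are invariant under reflecting the model and reversing the crossings.

\begin{claim}\label{exits}
Let $C=K_t^\circ$ be a core at $y$, and let $y<x\leq p'$. Suppose that $X\supseteq B_x$ is disjoint from $C$ and $|X|\leq2k-2$. Then the crossing that defines $C$ has $S_s^\circ\not\subseteq X$ for all $s<t$.
\end{claim}

\begin{proof}
The range of $S_t,S_{t+1},\dots$ contains $[y,p']$, so $S_{s'}\subseteq B_x$ for some $s'\geq t$. For $s<t$, a common vertex of $S_s^\circ$ and $S_{s'}$ would lie in $C\cap X$. So these two sets are disjoint. Together they have $2k-1>|X|$ vertices.
\end{proof}

\begin{claim}
$\Xi$ is finite.
\end{claim}

\begin{proof}
Otherwise, by symmetry, some strictly increasing sequence of bases of germs in $\Xi$ tends to a point $x\leq p'$. Choose two of these bases $x_1<x_2$ with $B_x\subseteq B_{x_1}$. By \eqref{heavy}, $|B_{x_1}|\leq2k-2$. The germ with base $x_2$ provides a core $K_t^\circ$ that is disjoint from $B_{x_1}$, at a point $y\in(x_1,x)$. The range of $S_0,\dots,S_{t-1}$ contains $[p,y]$, so one of these states lies in $B_{x_1}$. This contradicts Claim~\ref{exits}.
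\end{proof}

Now let $\sigma$ be a $\Delta$-bounded $(k-1)$-word that fills $J$. A crossing whose reduced word is a piece of $\sigma$ of length $m\geq2$ has $m$ cores, and each vertex lies in at most $\Delta$ of them. So these crossings provide infinitely many disjoint cores $C_n$, at points $y_n$. As bags are finite, we may pass to a subsequence for which $(y_n)$ is strictly monotone. By symmetry, it converges to $\xi=x^-\in\Xi$. Let $D:=D_\xi$. For large $n$, apply Claim~\ref{exits} to $C_n$ with $X=D$. The part of the crossing before $C_n$, with colour $k$ deleted, gives the following.
\begin{itemize}
\item[$(*)$] For each $q\in(p,x)$, some $(k-1)$-strip spelling a piece of $\sigma$ has range containing $[p,q]$ and has no state contained in $D$.
\end{itemize}

Suppose that $\sigma$ does not enter $\xi$. Then there are points $q<x$ arbitrarily close to $x$, each with an integer $N(q)\geq1$, such that $B_q\setminus D$ does not $N(q)$-launch $\sigma$ in $U_D$. Let $m>2\Delta|D|$. By \eqref{germ}, we can choose such points $p<q_1<\dots<q_{m+1}<x$ so that $D\subseteq B_{q_1}$, and each $[q_i,q_{i+1}]$ contains $N(q_i)+1$ points whose bags pairwise intersect in $D$.

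Take a strip as in $(*)$ with $q=q_{m+1}$. It contains a crossing $P_i$ of each $[q_i,q_{i+1}]$. No state lies in two of the $N(q_i)+1$ chosen bags, so $P_i$ has length at least $N(q_i)$. The vertices of $P_i$ outside $D$ belong to $U_D$. By the definition of $N(q_i)$, some state of $P_i$ meets $D$. No state has an interval containing a whole $[q_i,q_{i+1}]$, so each state belongs to at most two of the $P_i$. But at most $\Delta|D|$ states meet $D$. Thus $m\leq2\Delta|D|$, a contradiction.
\end{proof}

\subsection{Periodic words}

For a set $\alpha$ of $j-1$ positive integers, define a finite $j$-word $\pi_\alpha$ recursively by
\[
\pi_\emptyset:=1,\qquad\pi_\alpha:=(\pi_\beta)^n\,j\quad\text{where }n=\max\alpha\text{ and }\beta=\alpha\setminus\{n\}.
\]
Here powers denote repetition. Each $\pi_\alpha$ uses all $j$ letters, so the periodic word $\pi_\alpha^\infty$ is bounded. Its reduced word is $\pi_\beta^\infty$.

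A graph is \defn{$j$-rich} if there is an infinite set $A$ of positive integers such that, for every finite $F\subseteq\binom{A}{j-1}$ and every $n$, a single clique $n$-launches $\pi_\alpha^\infty$ for all $\alpha\in F$. Note that if all the words $\pi_\alpha^\infty$ with $\alpha\in\binom{A}{j-1}$ enter the same germ $\xi$ of a model $U$, then $U_{D_\xi}$ is $j$-rich.

\begin{lem}\label{rich}
Every $j$-rich graph has line-width at least $e(j)$.
\end{lem}

\begin{proof}
\setcounter{claim}{0}
We use induction on $j$. A 1-rich graph has an edge. Let $j\geq2$, and let $H$ be a $j$-rich graph of minimum line-width $w$, with corresponding set $A$. Suppose that $w<e(j)$, so $w\leq2j-1\leq3j-3$.

\begin{claim}
Some model $U$ of width at most $w$ has a bag $B_z$ with the following property. For each $\alpha\in\binom A{j-1}$, an infinite strip $P_\alpha$ starts in $B_z$, and all its finite substrips spell pieces of $\pi_\alpha^\infty$.
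\end{claim}

\begin{proof}
Enumerate $\binom A{j-1}$ as $\alpha_1,\alpha_2,\dots$. For each $n$, choose $n$ strips of length $n$ in $H$, starting in a common clique, so that the $i$-th spells a piece of $\pi_{\alpha_i}^\infty$. In the $i$-th strip, label the initial vertex of colour $h$ by $(i,-h)$ and the $t$-th new vertex by $(i,t)$. Pass to a diagonal subsequence of the integers $n$ along which two things eventually stabilise: the $t$-th letter of the $i$-th strip, for each $i,t$; and whether two labels name the same vertex, for each pair of labels.

The limiting letters define infinite words $\rho_i$. Take the disjoint union of the graphs $G(\rho_i)$, identify vertices whose labels eventually name the same vertex, and make all initial vertices pairwise adjacent. No two vertices of one $G(\rho_i)$ are identified. Every finite subgraph of the resulting graph embeds in $H$. By Theorem~\ref{compact} and Lemma~\ref{model}, it is a spanning subgraph of a model of width at most $w$. The initial vertices form a clique, and so lie in a bag.
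\end{proof}

Let $P_\alpha$ converge to $\xi_\alpha$. An infinite substrip of $P_\alpha$ lies in the link of $D_{\xi_\alpha}$, and its range contains all points near $\xi_\alpha$. So $\pi_\alpha^\infty$ enters $\xi_\alpha$, and $|D_{\xi_\alpha}|\leq w-j<j$. By \eqref{germ}, the base of $\xi_\alpha$ lies in the range of no $j$-strip. The union $R$ of the ranges of all the $P_\alpha$ is an interval containing $z$. Hence each $\xi_\alpha$ is $(\sup R)^-$ or $(\inf R)^+$.

By Ramsey's Theorem and symmetry, we may shrink $A$ to an infinite set for which all $\xi_\alpha$ equal $\xi=x^-$, where $x>z$. Then $U_{D_\xi}$ is $j$-rich, so $D_\xi=\emptyset$ by the minimality of $w$. By \eqref{germ}, there are points $z=q_0<q_1<q_2<x$ with pairwise disjoint bags. Let $J:=[q_0,q_2]$.

Let $\beta\in\binom A{j-2}$. For each large $n\in A$, the strip $P_{\beta\cup\{n\}}$ contains a crossing of $J$. This crossing has at least three vertices of colour $j$, so the letter $j$ occurs in it at least twice. Its reduced word is therefore a piece of $\pi_\beta^\infty$ of length at least $n$. Thus $\pi_\beta^\infty$ fills $J$.

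By Lemma~\ref{crawl} and Ramsey's Theorem, we may shrink $A$ again so that all the words $\pi_\beta^\infty$ with $\beta\in\binom A{j-2}$ enter one germ $\eta$ with $|D_\eta|\geq j$. Then $U_{D_\eta}$ is $(j-1)$-rich. By induction and \eqref{recursion}, $w\geq j+e(j-1)\geq e(j)$, a contradiction.
\end{proof}

\subsection{A word that no clique launches}

In a narrow graph, Lemma~\ref{rich} shows that each clique fails to launch some word. We need one bounded word that works for all cliques at once.

\begin{lem}\label{escape}
Let $j\geq1$. If $\lw(H)<e(j)$, then some bounded infinite $j$-word is launched by no clique of $H$.
\end{lem}

\begin{proof}
\setcounter{claim}{0}
If $j=1$ then $H$ is edgeless and the result is trivial, so let $j\geq2$. By Lemma~\ref{model}, assume that $H$ is a model of width less than $e(j)$. Its bags have size at most $2j$. By Lemma~\ref{rich}, there are finite $j$-words $\pi_1,\dots,\pi_M$, each using all $j$ letters, and an integer $\lambda$, such that no bag $\lambda$-launches all of $\pi_1^\infty,\dots,\pi_M^\infty$. Taking powers and increasing $\lambda$, assume that each $\pi_h$ has length $\lambda$. Every concatenation of these words is $\Delta$-bounded, where $\Delta:=2\lambda+1$.

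For an interval $J$, let $\mu(J)$ be the least size of a set $X$ of vertices with $|X\cap B_x|\geq j$ for all $x\in J$, or $\infty$ if there is no such finite set. Then $\mu$ is monotone and subadditive. Moreover:
\begin{enumerate}[(a)]
\item if the range of a $j$-strip of length $m$ contains $J$, then $\mu(J)\leq m+j$;
\item a $j$-strip spelling a $\Delta$-bounded word has at most $\Delta\mu(J)$ steps $K_t$ with $I(K_t)\cap J\neq\emptyset$.
\end{enumerate}
For (a), take $X$ to be the vertex set of the strip. For (b), such a step has $j+1$ vertices in a bag of size at most $2j$ that contains $j$ vertices of $X$, so it meets $X$.

Let $r_0:=j+1$, and for $i\geq1$ define
\[
\ell_i:=\Delta r_{i-1}+1,\qquad\theta_i:=\pi_1^{\ell_i}\pi_2^{\ell_i}\cdots\pi_M^{\ell_i},\qquad r_i:=2|\theta_i|+j+2.
\]
A closed interval \defn{admits} $i$ if it lies in the range of a strip spelling a piece of $\theta_i^\infty$. Let $\gamma:=100\Delta M$ and $\kappa:=4\gamma$.

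\begin{claim}\label{few}
A closed interval $J$ with $\mu(J)\geq r_\kappa$ admits fewer than $M$ elements of $[\kappa]$.
\end{claim}

\begin{proof}
Suppose that a closed interval $J_0$ admits $i$ and $\mu(J_0)\geq r_i$. Let $h\in[M]$. We find a closed interval $J_1\subseteq J_0$ with $\mu(J_1)\geq r_{i-1}$ such that $B_x$ $\lambda$-launches $\pi_h^\infty$ for all $x\in J_1$.

Since $J_0$ lies in a range and $\mu(J_0)>j$, it is not a single point. So it has a crossing that spells a piece of $\theta_i^\infty$, of length at least $2|\theta_i|+2$ by (a). After its first and last states are removed, this crossing still has a substrip spelling $\pi_h^{\ell_i}$ or its reversal. The range of this substrip lies in $J_0$. Choose a point in $I(K_t)$ for each of its first $(\ell_i-1)\lambda$ steps, and let $J_1$ be the convex hull of these points. By (b), $\mu(J_1)\geq r_{i-1}$. Each point of $J_1$ lies in the interval of a state that is followed by at least $\lambda$ steps of the substrip, as required.

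If $J$ admitted $i_1>\dots>i_M$ in $[\kappa]$, we could apply this successively with $(i,h)=(i_1,1),\dots,(i_M,M)$. A bag at a point of the last interval would $\lambda$-launch every $\pi_h^\infty$, a contradiction.
\end{proof}

Let $r\geq\max\{r_\kappa,2j+2\}$ be a common multiple of $|\theta_1|,\dots,|\theta_\kappa|$, and let $L:=5\Delta r$. For $i\in[\kappa]$, let the \defn{block} $\Theta_i$ be the power of $\theta_i$ of length $L$. There are countably many distinct bags; list them as $Z_1,Z_2,\dots$, allowing repeats. Call $(i_1,\dots,i_n)\in[\kappa]^n$ \defn{forbidden} if some strip starting in $Z_n$ spells fewer than $L$ letters followed by $\Theta_{i_1}\cdots\Theta_{i_n}$ or by its reversal.

\begin{claim}\label{count}
For each $n\geq1$, at most $\gamma^n$ sequences of length $n$ are forbidden.
\end{claim}

\begin{proof}
Assume that there is such a sequence, and fix one witnessing strip for each. Let $B_z=Z_n$. The union $R$ of the ranges of the witnesses is an interval containing $z$. Mark a point in $I(K_t)$ for each step of each witness. Choose $[p,p']\subseteq R$ containing $z$ and the finitely many marked points.

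Divide $[p,p']$ into \defn{cells} as follows. Let $q_0:=p$, and let $q_{i+1}$ be the least $q\in(q_i,p']$ with $\mu([q_i,q])\geq r$, as long as there is such a $q$. A least one then exists, because a set of open intervals covering $[q_i,q]$ at least $j$ times also covers a neighbourhood of $q$ at least $j$ times. Every point of $R$ has a neighbourhood with $\mu=j$. So the process terminates, and each cell $[q_i,q_{i+1}]$ has $r\leq\mu<r+j\leq2r$. The remainder of $[p,p']$ has $\mu<r$.

Consider the substrip of a witness that spells one block or its reversal. By (b), the convex hull of its marked points has $\mu\geq L/\Delta=5r$. So this hull does not lie in two consecutive parts of the division, and it contains a cell. Assign this cell to the block. The cell admits the index of the block, so by Claim~\ref{few} it leaves fewer than $M$ possibilities for that index.

By (a), a crossing of a cell has at least $r-j-1\geq r/2$ inner states, and their intervals lie in the interior of the cell. So the range of a strip of length at most $2L$ contains at most $4L/r=20\Delta$ cells. Hence the cells assigned to consecutive blocks are at most $20\Delta$ places apart. Likewise, the first assigned cell is at most $20\Delta$ places from a fixed part containing $z$. Allowing for the two orientations, the number of forbidden sequences is at most $2((40\Delta+1)M)^n\leq\gamma^n$.
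\end{proof}

It remains to avoid all forbidden sequences. This is an instance of a result of Miller~\cite{Miller}; we include a counting proof in the style of Rosenfeld~\cite{Rosenfeld}. Let $g_m$ be the number of sequences in $[\kappa]^m$ with no forbidden consecutive subsequence, so $g_0=1$. We show by induction that $g_{m+1}\geq2\gamma g_m$. A bad one-term extension of a good sequence consists of a good sequence followed by a forbidden one. By Claim~\ref{count},
\[
g_{m+1}\geq\kappa g_m-\sum_{n=1}^{m+1}\gamma^ng_{m+1-n}\geq g_m\Big(4\gamma-\sum_{n\geq1}\gamma^n(2\gamma)^{1-n}\Big)=2\gamma g_m.
\]
By K\H{o}nig's Lemma, some infinite sequence $i_1,i_2,\dots$ has no forbidden consecutive subsequence. The word $\sigma:=\Theta_{i_1}\Theta_{i_2}\cdots$ is $\Delta$-bounded. Each of its pieces of length $(n+1)L$ begins with fewer than $L$ letters followed by $n$ consecutive blocks or their reversal. So $Z_n$ does not launch $\sigma$. Since every clique lies in some $Z_n$, the lemma follows.
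\end{proof}

\subsection{Diagonalisation}

The last step adapts the diagonal argument that Huynh et al.~\cite[Lemma~13]{HIKLLPW} used for caterpillars.

\begin{proof}[Proof of Theorem~\ref{lower}]
The case $k=1$ is trivial. Let $k\geq2$, and suppose that $U$ contains all connected locally finite graphs of path-width $k$, with $\lw(U)<u(k)$. By Lemma~\ref{model}, assume that $U$ is a model of width at most $u(k)-1\leq3k-3$.

Let $H$ be the disjoint union of the links $U_D$, over the countably many cliques $D$ with $|D|\geq k$. By \eqref{recursion}, $\lw(H)<e(k-1)$. By Lemma~\ref{escape}, some bounded infinite $(k-1)$-word $\sigma$ is launched by no clique of $H$. So $\sigma$ enters no germ $\xi$ of $U$ with $|D_\xi|\geq k$. By Lemma~\ref{crawl}, $\sigma$ fills no interval. Thus for each closed interval $J$ there is an integer $N(J)$ such that no crossing of $J$ by a $k$-strip has as its reduced word a piece of $\sigma$ of length at least $N(J)$.

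Given a rational $q_0$ and a finite set $D\subseteq V(U)$, let
\[
q_{i+1}:=\max\{b_v:v\in B_{q_i}\setminus D\}\qquad\text{for }i\geq0.
\]
If all these sets are non-empty, call $(q_i)$ a \defn{ladder}. The sequences defined symmetrically, using least left endpoints, are also ladders. No vertex outside $D$ has an interval containing two terms of the ladder. There are countably many ladders, so enumerate them. If $(q_i)$ is the $m$-th ladder, let $J_m$ be the closed interval between $q_0$ and $q_{m+1}$. Choose positive integers $N_1<N_2<\cdots$ with $N_m\geq N(J_m)$ whenever $J_m$ is defined. Cut $\sigma$ into consecutive words $\sigma^{(1)},\sigma^{(2)},\dots$ of lengths $N_1,N_2,\dots$, and let
\[
\tau:=k\,\sigma^{(1)}\,k\,\sigma^{(2)}\,k\,\sigma^{(3)}\cdots.
\]
Each letter of $[k]$ occurs infinitely often in $\tau$. So $U$ contains $G(\tau)$, and hence has a strip spelling $\tau$.

By symmetry, assume that this strip converges to $\xi=x^-$. Some infinite substrip $P$ avoids $D:=D_\xi$, and its range contains $[q_0,x)$ for some rational $q_0<x$. For each $q\in[q_0,x)$, the set $B_q\setminus D$ contains a state of $P$, and all its right endpoints are less than $x$. So $q_0$ and $D$ define a ladder within the range of $P$. Say it is the $m$-th ladder.

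Now $P$ contains a crossing of $J_m$. This crossing has a vertex of colour $k$ in each of $B_{q_0},\dots,B_{q_{m+1}}$, and these $m+2$ vertices are distinct. So the letter $k$ occurs in it at least $m+1$ times. Its word therefore includes $m$ of the words $\sigma^{(i)}$ in full, possibly reversed, and one of these has $i\geq m$. Its reduced word is then a piece of $\sigma$ of length at least $N_m\geq N(J_m)$. This contradiction completes the proof.
\end{proof}

\end{document}
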